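# A short proof of global regularity for vortex patches in a disk

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that $C^{1,\gamma}$ Euler vortex patches in a disk remain $C^{1,\gamma}$ for all time, even if they touch the boundary. The image term in the Biot–Savart law is the Newtonian potential evaluated outside the disk. There its Hessian is trace-free, so control in one direction gives control in all directions. This observation replaces the geometric analysis of the reflected patch in earlier proofs. It also gives a double exponential bound for any number of patches, where the known bound was triple exponential. We include a complete proof that this rate is attained.

## 1. Introduction

Let $D$ be the unit disk, fix $\gamma\in(0,1)$, and put $\nabla^\perp=(\partial_2,-\partial_1)$. The Euler equation in $D$ is

$$
\begin{gathered}
-\Delta\psi=\omega,\qquad \psi|_{\partial D}=0,\qquad u=\nabla^\perp\psi,\\
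\partial_t\Phi_t=u(\Phi_t,t),\qquad \Phi_0=\mathrm{id},\qquad \omega(\cdot,t)=\omega_0\circ\Phi_t^{-1}.
\end{gathered}\tag{1}
$$

A *$C^{1,\gamma}$ patch datum* is a function $\omega_0=\sum_{k=1}^n\theta_k\mathbf 1_{\Omega_k}$ with $\theta_k\neq0$. The open sets $\Omega_k\subset D$ have disjoint closures and are bounded by simple closed $C^{1,\gamma}$ curves, which may touch $\partial D$. Write $\Omega_k(t)=\Phi_t(\Omega_k)$. Let $\|\Omega\|_{C^{1,\gamma}}$ be the $C^{1,\gamma}$ norm of a constant speed parametrization of $\partial\Omega$ on $\mathbb R/2\pi\mathbb Z$. This norm is what the upper bounds on "curvature" in [L] refer to.

### Known results

In the whole plane, global regularity of patches is due to Chemin [C], with other proofs by Bertozzi and Constantin [BC] and Serfati [S]. For patches touching a boundary, Depauw [De] proved local regularity, and Dutrifoy [Du] proved global regularity with a loss in the exponent.

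Global regularity without loss was proved by Kiselev, Ryzhik, Yao and Zlatoš [KRYZ] in the half-plane, by Li [L] in the disk, and by Kiselev and Li [KL] in bounded $C^4$ domains. The bounds in [L, Theorems 1.3–1.5] are double exponential for one patch or an odd symmetric pair, and triple exponential in general. Both [L] and [KL] leave open whether the triple exponential is sharp. Using the construction of Kiselev and Šverák [KS], they also give a symmetric pair with double exponential growth [L, Theorem 1.6].

### Results

**Theorem 1.** *For every $C^{1,\gamma}$ patch datum, (1) has a unique global solution. For all $t\ge0$, the sets $\Omega_k(t)$ have disjoint closures and are bounded by simple closed $C^{1,\gamma}$ curves, and*

$$
\max_k\|\Omega_k(t)\|_{C^{1,\gamma}}+\operatorname{Lip}\Phi_t+\operatorname{Lip}\Phi_t^{-1}\le \exp\big(C_0e^{CMt}\big),\qquad M=\max_k|\theta_k|.
$$

*Here $C$ depends only on $\gamma$, and $C_0$ on $\gamma$ and the datum.*

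**Theorem 2** ([L], after [KS]). *There are $c>0$ and a smooth Jordan domain $\Omega\subset D$ with $\overline\Omega\subset\{x_1>0\}$ such that the following holds. Let $\Omega'$ be the mirror image of $\Omega$ in $\{x_1=0\}$, and let $\omega_0=\mathbf 1_{\Omega'}-\mathbf 1_\Omega$. Then for all $t\geq0$,*

$$\|\Omega(t)\|_{C^{1,\gamma}}\ge c\exp(\gamma e^{ct}),$$

*and the maximal curvature of $\partial\Omega(t)$, meaning the Lipschitz constant of its unit tangent in arclength, is at least $c\exp(e^{ct})$.*

Together these contain all four theorems of [L].

### What is new

The double exponential bound for arbitrary $n$ is new. It shows that the triple exponential bound of [L] is not sharp.

The main simplification is in the treatment of the boundary. The proofs in [KRYZ, L, KL] quote the whole-plane estimates of [BC]. They then face the difficulty that the transported vector field is not tangent to the reflected patch. In [L] this takes two propositions and five lemmas, involving nearest points, a flatness lemma, comparison with a tangent disk, and integration along specially chosen paths. Several patches and the symmetric pair need further arguments.

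We reflect the point of evaluation instead of the patch. The boundary analysis then reduces to the chain rule and the single line (9) below. It never refers to individual patches, so one argument covers all cases.

The other ideas are known. We use Chemin's transported family of tangent fields [C] and the commutator cancellation of [BC]. As in [C, S], we recover a Hessian from its trace and its action on one direction. We prove the whole-plane estimates as well, so no result about patches is quoted.

### Notation and classical facts

Matrices carry the operator norm, $[\,\cdot\,]_\gamma$ is the Hölder seminorm, and gradients of scalar functions are row vectors. We identify $\mathbb R^2$ with $\mathbb C$ and write $x^*=x/|x|^2$. The constants $C$ and $C_0$ may change from line to line.

We use the Biot–Savart bound $|u(x)|\le C\int_D|x-y|^{-1}|\omega(y)|\,dy$ and two classical facts.

**(F1)** [Y; MP, Chapter 2] For $\omega_0\in L^\infty(D)$, the system (1) has a unique global solution. The maps $\Phi_t^{\pm1}$ are area-preserving homeomorphisms of $\overline D$, uniformly Hölder continuous on bounded time intervals.

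**(F2)** [W, K] If $\omega_0\in C^1_c(D)$, then $\nabla u$ is continuous on $\overline D\times[0,\infty)$, and $\Phi_t^{\pm1}$ are bounded in $C^{1,\gamma}(\overline D)$ on bounded time intervals.

Fact (F2) also follows from (F1) and Schauder estimates: $\omega$ is Hölder, so $u$ is Lipschitz, so $\omega$ is Lipschitz, so $u\in C^{1,\gamma}$. We use it only qualitatively.

## 2. The elliptic estimate

Let $\omega\in C_c^1(D)$. Call a $2\times2$ matrix field $W\in C^\gamma(\overline D)$ *adapted to $\omega$* if $W(x)$ is never the zero matrix and

$$
\int_D\omega\,(\nabla g)\,W\,dx=0\qquad\text{for all }g\in C^1(\overline D).\tag{2}
$$

In other words, the two columns $w$ of $W$ have no common zero, and each satisfies $\operatorname{div}(\omega w)=0$. They need not be tangent to $\partial D$. Put

$$
A(W)=e+\sup|W|+\sup\frac1{|W|}+[W]_\gamma .
$$

**Proposition 3.** *Let $\omega\in C_c^1(D)$ with $|\omega|\le1$, let $W$ be adapted to $\omega$, and put $A=A(W)$. Then $F=\nabla^2\psi$ satisfies*

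$$
|F(x)|\le C\log A,\qquad \big|\big(F(x)-F(y)\big)W(x)\big|\le CA\log A\;|x-y|^\gamma\tag{3}
$$

*for all $x,y\in\overline D$.*

*Proof.* A symmetric trace-free $2\times2$ matrix $S$ is a multiple of a reflection. Hence

$$
|SV|=|S|\,|V|\qquad\text{for every }2\times2\text{ matrix }V.\tag{4}
$$

Extend $\omega$ by zero, and extend $W$ by $W(x)=W(x^*)$ for $|x|>1$. The map equal to $x$ on $\overline D$ and to $x^*$ outside is 1-Lipschitz, so this does not change $A$.

Let $\Gamma=-\frac1{2\pi}\log|x|$, $N=\Gamma*\omega$ and $H=\nabla^2N$. Then $|\nabla N|\le C$ and $\operatorname{tr}H=-\omega$. Also, $H$ is continuous and tends to zero at infinity.

**Step 1: $H$ satisfies (3) for all $x,y\in\mathbb R^2$.**

Let $\rho\ge0$ be a smooth radial function of mass one supported in $D$, and let $\rho_r=r^{-2}\rho(\cdot/r)$. By the mean value property, the smooth function $K=\Gamma*(\rho_1-\rho_2)$ vanishes for $|x|\ge2$. For dyadic $r\in2^{\mathbb Z}$ put

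$$
H_r(z)=(\rho_r-\rho_{2r})*H(z)=\frac1{r^2}\int(\nabla^2K)\Big(\frac{z-\xi}r\Big)\,\omega(\xi)\,d\xi .
$$

Then $H=\sum_rH_r$ and $|H_r|\le C\min(1,r^{-2})$. Each row of the kernel is a gradient in $\xi$, so (2) gives

$$
H_r(z)W(x)=\frac1{r^2}\int(\nabla^2K)\Big(\frac{z-\xi}r\Big)\big(W(x)-W(\xi)\big)\,\omega(\xi)\,d\xi .
$$

If $|z-x|\le r$, only points with $|\xi-x|\le3r$ contribute. Therefore

$$
|H_r(z)W(x)|+r\,\big|\nabla_z\big(H_r(z)W(x)\big)\big|\le CAr^\gamma\qquad\text{for }|z-x|\le r.\tag{5}
$$

Since $1/|W|\le A$, it follows that

$$
\frac{|H(x)W(x)|}{|W(x)|}\le C\sum_r\min\big(A^2r^\gamma,\,1,\,r^{-2}\big)\le C\log A .
$$

Indeed, there are $O(\log A)$ scales between $A^{-2/\gamma}$ and $1$, and the remaining terms form two geometric series. Applying (4) to $S=H+\frac\omega2\mathrm{Id}$ gives

$$|H|\le |HW|/|W|+1\le C\log A.$$

For the second bound, let $x\ne y$ and choose a dyadic $s$ with $|x-y|\le s<2|x-y|$. Since $\sum_{r<s}H_r=H-\rho_s*H$,

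$$
\begin{aligned}
\big(H(x)-H(y)\big)W(x)={}&\sum_{r\ge s}\big(H_r(x)-H_r(y)\big)W(x)\\
&+\sum_{r<s}\big(H_r(x)W(x)-H_r(y)W(y)\big)\\
&+(H-\rho_s*H)(y)\,\big(W(y)-W(x)\big).
\end{aligned}
$$

By (5), the first sum is at most $CAs\sum_{r\ge s}r^{\gamma-1}\le CAs^\gamma$, and the second is at most $CA\sum_{r<s}r^\gamma\le CAs^\gamma$. The last term is at most $2\|H\|_\infty As^\gamma$. This proves (3) for $H$.

**Step 2: the boundary.**

Put $m=\int\omega$. The Green function of the disk gives $\psi=N-h$, where

$$
h(x)=-\frac1{2\pi}\int_D\log|1-\bar x\xi|\,\omega(\xi)\,d\xi=N(x^*)-\frac m{2\pi}\log|x|.\tag{6}
$$

It remains to prove (3) for $\nabla^2h$. On $\{|x|\le\frac12\}$ the first formula gives $|\nabla^2h|+|\nabla^3h|\le C$, so (3) holds there.

On the annulus $\{\frac14\le|x|\le1\}$ use the second formula. With $J$ the Jacobian matrix of $x\mapsto x^*$, the chain rule gives

$$
\nabla^2h(x)=J(x)^TH(x^*)J(x)+\sum_i(\partial_iN)(x^*)\,\nabla^2x_i^*-\frac m{2\pi}\nabla^2\log|x| .\tag{7}
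$$

The inversion is smooth on the annulus, $|\nabla N|\le C$, and $|H|\le C\log A$. So on the annulus $|\nabla^2h|\le C\log A$, and

$$
|\nabla^2h(x)-\nabla^2h(y)|\le C\,|H(x^*)-H(y^*)|+C\log A\;|x-y|.\tag{8}
$$

The points $x^*$ and $y^*$ lie outside $D$, where $\omega=0$. Thus $H(x^*)-H(y^*)$ is symmetric and trace-free. By (4), the identity $W(x)=W(x^*)$, and Step 1,

$$
|H(x^*)-H(y^*)|\,|W(x)|=\big|\big(H(x^*)-H(y^*)\big)W(x^*)\big|\le CA\log A\;|x-y|^\gamma.\tag{9}
$$

Multiplying (8) by $|W(x)|$ now gives (3) on the annulus.

Any remaining pair $x,y$ has $|x-y|\ge\frac14$. For such a pair the second bound in (3) follows from the first. ∎

## 3. Proof of Theorem 1

Rescaling time, we may assume $M=1$.

**Approximation of the datum.** Let $\Omega=\bigcup_k\Omega_k$. Gluing local defining functions with a partition of unity, choose $\varphi\in C^{1,\gamma}(\mathbb R^2)$ that is positive in $\Omega$, negative outside $\overline\Omega$, and has $\nabla\varphi\ne0$ on $\partial\Omega$.

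Choose $\delta>0$ so that $\nabla\varphi\ne0$ on $\overline D\cap\{|\varphi|\le2\delta\}$. Let $\eta:\mathbb R\to[0,1]$ be smooth, equal to $0$ on $[-1,1]$ and to $1$ outside $(-2,2)$. For $0<\varepsilon<\delta/2$ put

$$\omega_0^\varepsilon=\eta(\varphi/\varepsilon)\,\omega_0\in C_c^1(D),$$

and let $W_0$ be the matrix with columns

$$
w_1=\nabla^\perp\varphi,\qquad w_2=\nabla^\perp\big(x_1\,\eta(\varphi/\delta)\big).
$$

In $\overline D$ we have $w_1\ne0$ where $|\varphi|\le2\delta$, and $w_2=\nabla^\perp x_1\ne0$ elsewhere.

The gradient of $\omega_0^\varepsilon$ is parallel to $\nabla\varphi$. It is supported in $\{|\varphi|\le2\varepsilon\}$, where $w_2=0$. So each $w_j$ is divergence-free and orthogonal to $\nabla\omega_0^\varepsilon$, and

$$\int\omega_0^\varepsilon\,w_j\cdot\nabla g=\int w_j\cdot\nabla(\omega_0^\varepsilon g)=0.$$

Thus the same field $W_0$ is adapted to every $\omega_0^\varepsilon$.

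**Uniform bounds.** Consider the solution with datum $\omega_0^\varepsilon$, omitting $\varepsilon$ for the moment. Define $W_t$ by

$$W_t\circ\Phi_t=(\nabla\Phi_t)\,W_0.$$

By (F2), $A(t)=A(W_t)$ is locally bounded. The field $W_t$ is adapted to $\omega(t)$, since a change of variables gives

$$\int\omega(t)\,(\nabla g)\,W_t=\int\omega_0^\varepsilon\,\nabla(g\circ\Phi_t)\,W_0=0.$$

Along a trajectory $X(t)$ we have $\frac d{dt}W_t(X)=\nabla u(X)W_t(X)$. For two distinct trajectories $X$ and $Y$, therefore,

$$
\frac d{dt}\big(W_t(X)-W_t(Y)\big)=\big(\nabla u(X)-\nabla u(Y)\big)W_t(X)+\nabla u(Y)\big(W_t(X)-W_t(Y)\big).
$$

The matrix $\nabla u$ is $\nabla^2\psi$ multiplied on the left by a fixed rotation, so it satisfies (3). Hence the right side has norm at most $CA\log A\,|X-Y|^\gamma$, and

$$
\Big|\frac d{dt}\log|X-Y|\Big|\le C\log A.\tag{10}
$$

It follows that each of the locally Lipschitz functions

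$$
|W_t(X)|,\qquad\frac1{|W_t(X)|},\qquad\frac{|W_t(X)-W_t(Y)|}{|X-Y|^\gamma}
$$

has time derivative at most $CA\log A$ almost everywhere. Integrating and taking suprema over trajectories gives

$$A(t)\le A(0)+C\int_0^tA\log A\,ds.$$

The right side $G$ satisfies $G'\le CG\log G$, so $\log A(t)\le e^{Ct}\log A(0)$. Integrating (10) as well, and restoring $\varepsilon$, we obtain

$$
A(W_t^\varepsilon),\ \ \operatorname{Lip}\Phi_t^\varepsilon,\ \ \operatorname{Lip}\big((\Phi_t^\varepsilon)^{-1}\big)\ \le\ E(t):=A(W_0)^{\exp(Ct)} .\tag{11}
$$

**The limit.** The velocities $u^\varepsilon$ are uniformly bounded. By (11) and the Arzelà–Ascoli theorem, along a sequence $\varepsilon\to0$ the maps $(\Phi_t^\varepsilon)^{\pm1}$ converge locally uniformly on $\overline D\times[0,\infty)$. The limits $\Phi_t^{\pm1}$ are mutually inverse and $E(t)$-Lipschitz.

Put $\omega(t)=\omega_0\circ\Phi_t^{-1}$, and let $u$ be its velocity. Then $\omega^\varepsilon(t)\to\omega(t)$ boundedly and pointwise off the null set $\Phi_t(\partial\Omega)$. Hence

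$$\|u^\varepsilon(t)-u(t)\|_\infty\le C\|\omega^\varepsilon(t)-\omega(t)\|_{L^3}\to0.$$

We may therefore pass to the limit in $\Phi_t^\varepsilon(x)=x+\int_0^tu^\varepsilon(\Phi_s^\varepsilon(x),s)\,ds$. So $(\omega,\Phi)$ solves (1), and it is the unique solution by (F1). Since $\Phi_t$ is a homeomorphism, the patches keep disjoint closures and simple closed boundaries.

Finally, let $Z$ parametrize $\partial\Omega_k$ with constant speed. Then $Z'=\mu\,w_1(Z)$ with a scalar $\mu\in C^\gamma$. The derivative of $\Phi_t^\varepsilon\circ Z$ is $\mu$ times the first column of $W_t^\varepsilon(\Phi_t^\varepsilon\circ Z)$. By (11),

$$
\|\Phi_t^\varepsilon\circ Z\|_{C^{1,\gamma}}\le C_0E(t)^2,\qquad|(\Phi_t^\varepsilon\circ Z)'|\ge|Z'|/E(t).
$$

These curves thus converge in $C^1$ to $Z_t=\Phi_t\circ Z$, which obeys the same bounds.

The unit tangent of $Z_t$ has Hölder seminorm at most $2[Z_t']_\gamma/\min|Z_t'|$. The change of parameter to constant speed has Lipschitz constant at most $\max|Z_t'|/\min|Z_t'|$. Hence $\|\Omega_k(t)\|_{C^{1,\gamma}}\le C_0E(t)^C$, which proves the theorem. ∎

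## 4. Proof of Theorem 2

We follow the moving trapezoid argument of [KS]. It needs only a weak form of their key lemma, which we derive in conformal coordinates. Compare also [Z, Lemma 2.1].

**The velocity near the stagnation point.** Let $\omega_0=\mathbf 1_{\Omega'}-\mathbf 1_\Omega$, with $\Omega\subset D^+=D\cap\{x_1>0\}$ to be chosen. By uniqueness, $\omega$ and $\psi$ stay odd in $x_1$. So $\psi=0$ on $\partial D^+$, and $D^+$ is invariant under the flow.

The map $f(z)=i\frac{z-i}{z+i}$ sends the quadrant $Q=\{z_1,z_2>0\}$ onto $D^+$, with $f(0)=-i$. Put

$$\lambda=|f'|^2=4|z+i|^{-4}\le4,\qquad P(t)=f^{-1}(\Omega(t)),\qquad\Psi=\psi\circ f.$$

In the coordinate $z$, particles move by $\dot z=\lambda^{-1}\nabla^\perp\Psi$. The Green function of $Q$ is $\frac1{2\pi}\log\big|\frac{z^2-\bar\zeta^2}{z^2-\zeta^2}\big|$. Writing $d\zeta$ for area measure, we get

$$
\partial_1\Psi-i\,\partial_2\Psi=\frac1\pi\int_{P(t)}\Big(\frac z{z^2-\zeta^2}-\frac z{z^2-\bar\zeta^2}\Big)\lambda(\zeta)\,d\zeta .
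$$

The region $|\zeta|\le2|z|$ contributes $O(|z|)$, because $\frac{2z}{z^2-\zeta^2}=\frac1{z-\zeta}+\frac1{z+\zeta}$. For $|\zeta|>2|z|$ the bracket equals

$$4iz\,\frac{\zeta_1\zeta_2}{|\zeta|^4}+O\Big(\frac{|z|^3}{|\zeta|^4}\Big),$$

and the error again contributes $O(|z|)$. Thus $\nabla^\perp\Psi=4I(2|z|,t)\,(-z_1,z_2)+O(|z|)$, where

$$
I(r,t)=\frac1\pi\int_{P(t)\cap\{|\zeta|>r\}}\frac{\zeta_1\zeta_2}{|\zeta|^4}\,\lambda(\zeta)\,d\zeta .
$$

The function $I$ is continuous. It satisfies $|I(r,t)-I(r',t)|\le C|\log(r/r')|$, and $0\le I(r,t)\le C\log(e/r)$ for $r\le1$. Also $4/\lambda(z)=1+O(|z|)$ for $|z|\le1$. Hence there is an absolute constant $B$, independent of $\Omega$, such that

$$
\big|\dot z-I(z_1,t)\,(-z_1,z_2)\big|<Bz_1\qquad\text{when }0<z_2\le z_1\le\tfrac12.\tag{12}
$$

**The datum.** If $P(t)$ is replaced by $Q$, the integral defining $I(r,t)$ diverges as $r\to0$. Fix $b_0\in(0,\frac12)$ so that this modified $I(b_0)$ is at least $B+1$. Put

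$$c_1=\frac1{16\pi},\qquad L=\log2+\frac{2B}{c_1},\qquad a_0=b_0e^{-L-1},$$

and let $T(a,b)=\{a<z_1<b,\ 0<z_2<z_1\}$.

Obtain $\Omega$ from $D\cap\{x_1>\sigma\}$ by rounding its two corners inside $\{x_1<2\sigma\}$. Take $\sigma>0$ so small that $T(a_0,b_0)\subset P(0)$ and $|D^+\setminus\Omega|\le b_0^2$. Area preservation gives $\int_{Q\setminus P(t)}\lambda\le b_0^2$ for all $t$. Since $\zeta_1\zeta_2/|\zeta|^4\le b_0^{-2}$ for $|\zeta|>b_0$,

$$
I(r,t)\ge I(b_0,t)\ge B\qquad\text{for }0<r\le b_0,\ t\ge0.\tag{13}
$$

**The trapezoid.** Define $a(t)$ and $b(t)$ by

$$
\dot a=-\big(I(a,t)-B\big)a,\quad a(0)=a_0,\qquad\dot b=-\big(I(b,t)+B\big)b,\quad b(0)=b_0 .
$$

Both are nonincreasing by (13). They stay positive for all time because $I(r,t)\le C\log(e/r)$.

As long as $a<b$, no particle enters $T(a(t),b(t))$. Indeed, consider a particle in $Q$ on the boundary of this trapezoid. At least one of $z_1-a$, $b-z_1$ and $z_1-z_2$ vanishes, and by (12) and (13) each one that vanishes has strictly negative time derivative. Following trajectories backwards gives $T(a(t),b(t))\subset P(t)$.

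The trapezoid contains $\{2a<|\zeta|<b,\ 0<\arg\zeta<\pi/4\}$, where $\lambda\ge\frac14$. Integrating in polar coordinates, we find that $\ell=\log(b/a)$ satisfies

$$
\dot\ell=I(a,t)-I(b,t)-2B\ge c_1(\ell-\log2)-2B=c_1(\ell-L).
$$

Since $\ell(0)=L+1$, we get $\ell(t)\ge L+e^{c_1t}$. So $a<b$ for all time, and

$$a(t)\le\exp(-e^{c_1t}).\tag{14}$$

**The curvature.** The point $p=f(a)=(2a,\,a^2-1)/(1+a^2)$ lies on both $\partial D$ and $\partial\Omega(t)$. By Theorem 1, $\partial\Omega(t)$ is a $C^1$ curve in $\overline D$, so it is tangent to the circle at $p$.

Parametrize it periodically by arclength as $Z=(Z_1,Z_2)$, with $Z(0)=p$ and with the orientation for which $Z_1'(0)\le-\frac12$. The curve stays in $\{x_1\ge0\}$. Hence for $0<\beta\le1$,

$$
0\le Z_1(8a)\le2a-4a+[Z']_\beta\,(8a)^{1+\beta},\qquad\text{so}\qquad[Z']_\beta\ge\frac{a^{-\beta}}{32}.
$$

By (14), the case $\beta=1$ is the curvature bound. The case $\beta=\gamma$ gives the bound on $\|\Omega(t)\|_{C^{1,\gamma}}$, because the isoperimetric inequality bounds the length of $\partial\Omega(t)$ from below. ∎

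## 5. Simply connected domains

Condition (2) is invariant under changes of coordinates. This gives the simply connected case of [KL], with the improved rate.

**Corollary 4.** *Theorem 1 holds in every bounded simply connected $C^4$ domain $U$, with constants that also depend on $U$.*

*Proof.* By the Kellogg–Warschawski theorem [P, Theorems 3.5 and 3.6], a Riemann map extends to a $C^3$ diffeomorphism $f:\overline U\to\overline D$. Let $J=\nabla f$. Given $\omega$, $W$ and $\psi$ on $U$ as in Proposition 3, define

$$\tilde\omega\circ f=\omega/\det J,\qquad\tilde W\circ f=JW,\qquad\tilde\psi\circ f=\psi.$$

Then $-\Delta\tilde\psi=\tilde\omega$ and $|\tilde\omega|\le C$. A change of variables shows that $\tilde W$ is adapted to $\tilde\omega$, and $A(\tilde W)\le CA$, where $A=A(W)$.

Apply Proposition 3 to $\tilde\psi$. The chain rule, as in (7), gives $|\nabla^2\psi|\le C\log A$ and

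$$
\begin{aligned}
\big(\nabla^2\psi(x)-\nabla^2\psi(y)\big)W(x)={}&J(x)^T\big(\nabla^2\tilde\psi(f(x))-\nabla^2\tilde\psi(f(y))\big)\tilde W(f(x))\\
&+O\big(A\log A\,|x-y|\big).
\end{aligned}
$$

So Proposition 3 holds in $U$. The classical facts of Section 1 also hold in $U$, as does $\operatorname{Lip}u\le C\|\nabla u\|_\infty$. Section 3 uses nothing else about the domain. ∎

## References

[BC] A. L. Bertozzi and P. Constantin, *Global regularity for vortex patches*, Comm. Math. Phys. 152 (1993), 19–28.

[C] J.-Y. Chemin, *Persistance de structures géométriques dans les fluides incompressibles bidimensionnels*, Ann. Sci. École Norm. Sup. 26 (1993), 517–542.

[De] N. Depauw, *Poche de tourbillon pour Euler 2D dans un ouvert à bord*, J. Math. Pures Appl. 78 (1999), 313–351.

[Du] A. Dutrifoy, *On 3-D vortex patches in bounded domains*, Comm. Partial Differential Equations 28 (2003), 1237–1263.

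[K] T. Kato, *On classical solutions of the two-dimensional non-stationary Euler equation*, Arch. Rational Mech. Anal. 25 (1967), 188–200.

[KL] A. Kiselev and C. Li, *Global regularity and fast small-scale formation for Euler patch equation in a smooth domain*, Comm. Partial Differential Equations 44 (2019), 279–308; arXiv:1806.07744.

[KRYZ] A. Kiselev, L. Ryzhik, Y. Yao and A. Zlatoš, *Finite time singularity for the modified SQG patch equation*, Ann. of Math. 184 (2016), 909–948.

[KS] A. Kiselev and V. Šverák, *Small scale creation for solutions of the incompressible two-dimensional Euler equation*, Ann. of Math. 180 (2014), 1205–1220.

[L] C. Li, *Global regularity and fast small scale formation for Euler patch equation in a disk*, arXiv:1703.09674.

[MP] C. Marchioro and M. Pulvirenti, *Mathematical Theory of Incompressible Nonviscous Fluids*, Springer, 1994.

[P] Ch. Pommerenke, *Boundary Behaviour of Conformal Maps*, Springer, 1992.

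[S] P. Serfati, *Une preuve directe d'existence globale des vortex patches 2D*, C. R. Acad. Sci. Paris Sér. I 318 (1994), 515–518.

[W] W. Wolibner, *Un théorème sur l'existence du mouvement plan d'un fluide parfait, homogène, incompressible, pendant un temps infiniment long*, Math. Z. 37 (1933), 698–726.

[Y] V. I. Yudovich, *Non-stationary flows of an ideal incompressible fluid*, Zh. Vychisl. Mat. i Mat. Fiz. 3 (1963), 1032–1066.

[Z] A. Zlatoš, *Maximal double-exponential growth for the Euler equation on the half-plane*, arXiv:2507.04198.
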